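\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}

\title[Decompositions of Lipschitz mappings]{A short proof of the
quantitative decomposition theorem for Lipschitz mappings into metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
David and Schul showed that a Lipschitz mapping of $[0,1]^{n+m}$ into a metric
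space, whose image has bounded $n$-dimensional measure, is a projection in
global bi-Lipschitz coordinates on each of a controlled number of pieces, with
a remainder of small mapping content. We give a short, self-contained proof.
The pieces are chosen at random, and the coordinates come from an explicit sum
that is extended by Kirszbraun's theorem. In particular, the bi-Lipschitz
extension theorem of Azzam and Schul is not needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of David
and Schul \cite{DS}. That theorem cuts the domain of a Lipschitz mapping into a
small remainder and a controlled number of pieces, on each of which the mapping
is a projection in suitable coordinates. We first recall the setting.

\subsection{Background}
Fix integers $n,m\geq 0$, and put $d=n+m$ and $Q_0=[0,1]^d$. The case $m=0$
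goes back to David \cite{Da88} and Jones \cite{Jo88}, and for metric targets to
Schul \cite{Sc09}. There, a $1$-Lipschitz mapping of $Q_0$ is bi-Lipschitz on
each of a controlled number of sets, and the rest of $Q_0$ has an image of
small Hausdorff content. Mappings that lower dimension were studied by David
and Semmes \cite{DSe00} under a regularity hypothesis, and in general by Azzam
and Schul \cite{AS12}. The next two notions originate in \cite{AS12}, and we
use the versions in \cite{DS}.

\begin{definition}
The \emph{mapping content} of $f\colon Q_0\to X$ on $A\subseteq Q_0$ is
$$\HH^{n,m}_\infty(f,A)=\inf\sum_i \HH^n_\infty(f(Q_i))\,\ell(Q_i)^m .$$
Here $\ell$ denotes side length, and $\{Q_i\}$ runs over the covers of $A$ by
dyadic subcubes of $Q_0$ with disjoint interiors.
\end{definition}

\begin{definition}\label{def:HS}
A set $E\subseteq Q_0$ is a \emph{Hard Sard set} for $f$, with constant
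$C_{Lip}$, if there is a map $g\colon\RR^d\to\RR^d=\RR^n\times\RR^m$ such that,
with $F=f\circ g^{-1}$,
\begin{enumerate}[(i)]
\item $g$ is a $C_{Lip}$-bi-Lipschitz homeomorphism of $\RR^d$;
\item two points $(x,y),(x',y')\in g(E)$ have the same image under $F$ exactly
when $x=x'$;
\item $(x,y)\mapsto(F(x,y),y)$ is $C_{Lip}$-bi-Lipschitz on $g(E)$.
\end{enumerate}
\end{definition}

Assuming an upper bound on $\HH^n(f(Q_0))$ and a lower bound on the mapping
content, Azzam and Schul found one such set of definite measure. They asked
whether there is a full decomposition, and \cite{DS} shows that there is.
Qualitative relatives of these results, with no control on the number of
pieces, appear in \cite{HZ,EGH}.

\subsection{The main theorem}

\begin{maintheorem}[David--Schul, Theorem A of \cite{DS}]\label{thm:main}
Let $X$ be a metric space, let $f\colon Q_0\to X$ be $1$-Lipschitz with
$\HH^n(f(Q_0))\leq1$, and let $\gamma>0$. There are Hard Sard sets
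$E_1,\dots,E_M$ for $f$, with constant $C_{Lip}$, such that
$$\HH^{n,m}_\infty\bigl(f,Q_0\setminus(E_1\cup\dots\cup E_M)\bigr)<\gamma .$$
Both $M$ and $C_{Lip}$ depend only on $n$, $m$ and $\gamma$.
\end{maintheorem}

The proof in \cite{DS}, which is the only earlier one we know, rests on three
substantial outside results: the bi-Lipschitz extension theorem
\cite[Theorem II]{AS12}, quantitative metric differentiation \cite{AS14}, and
Kinneberg's lower volume bound \cite{Ki16}. We assume none of these, and
nothing from \cite{DS}. Beyond basic real analysis and linear algebra, we quote
only the classical theorems of Kirszbraun and John.

If $n=0$, then $f$ is constant and $Q_0$ is a Hard Sard set with $g=\id$. From
now on, $n\geq1$.

\subsection{The two propositions behind Theorem \ref{thm:main}}
We write a map $\phi$ into $\RR^n\times\RR^m$ as $(\phi_1,\phi_2)$.

\begin{definition}
An \emph{$L$-supplement} for $f$ on $E\subseteq Q_0$ is an $L$-bi-Lipschitz
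homeomorphism $\phi$ of $\RR^d$ such that
\begin{equation}\label{eq:supp}
|p-q|\leq L\bigl(d_X(f(p),f(q))+|\phi_2(p)-\phi_2(q)|\bigr)
\quad\text{for all }p,q\in E.
\end{equation}
\end{definition}

The first proposition uses a supplement to find charts on the target. It is the
only place where the bound on $\HH^n(f(Q_0))$ matters.

\begin{mainproposition}\label{prop:charts}
Let $m\geq1$, and let $f\colon Q_0\to X$ be $1$-Lipschitz with
$\HH^n(f(Q_0))\leq 1$. Suppose that $f$ has an $L$-supplement on a compact set
$E$. For each $k\geq1$ there are compact sets $Y_1,\dots,Y_k\subseteq X$, each
with an $L^2$-bi-Lipschitz embedding into $\RR^n$, such that
$$|E\setminus f^{-1}(Y_1\cup\dots\cup Y_k)|\leq C(d,L)/k .$$
\end{mainproposition}

The second proposition provides supplements, and it straightens mappings into
$\RR^n$ completely.

\begin{mainproposition}\label{prop:straight}
Let $f\colon Q_0\to X$ be $1$-Lipschitz and let $\alpha>0$. There are compact
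sets $E_1,\dots,E_M\subseteq Q_0$ with
$\HH^{n,m}_\infty(f,Q_0\setminus\bigcup_iE_i)<\alpha$, on each of which $f$ has
an $L$-supplement. If $X=\RR^n$ and $m\geq1$, we can also arrange that the
supplement $\phi$ on $E_i$ satisfies $\phi_1=f$ on $E_i$. The constants $M$ and
$L$ depend only on $n$, $m$ and $\alpha$.
\end{mainproposition}

To prove Theorem \ref{thm:main}, we apply Proposition \ref{prop:straight} to
$f$, take a chart $\psi$ from Proposition \ref{prop:charts}, and apply
Proposition \ref{prop:straight} again to $\psi\circ f$.

Most of the savings are in Proposition \ref{prop:straight}, and they come from
three devices.
\begin{itemize}
\item One coin toss for each stopping cube replaces both the coding and the
splitting arguments of \cite[Section 5]{DS}. See Lemma \ref{lem:isolate}.
\item The change of coordinates is a sum that depends \emph{linearly} on a
family of matrices. Moving these matrices to the identity in small steps
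extends it to $\RR^d$. This replaces the extension theorem. See Lemma
\ref{lem:prescribe}.
\item Averaging over parallel chords of a cube gives a bounded submartingale.
Its energy controls both the cubes where $f$ has no approximate derivative and
those where that derivative changes. This replaces \cite{AS14} and \cite{Ki16}.
See Section \ref{sec:stop}.
\end{itemize}

\begin{remark}
Several ideas are inherited. The plan of first supplementing $f$ and then using
slices as charts comes from \cite{DSe00,AS12,DS}, and Proposition
\ref{prop:charts} is a variant of the averaging in \cite[Lemma 6.12]{AS12}.
Discarding compressed cubes, and acting by different linear maps on nested,
well-separated cubes, follow \cite[Sections 6 and 7]{DS}. The coin toss is
Hansel's argument from graph theory \cite{Ha64} (see also \cite{Al}), used here
in place of Jones's coding \cite{Jo88}. Composing small perturbations of the
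identity is a classical device; see \cite{DRS} for a closely related use. Lemma
\ref{lem:stop} is a corona decomposition in the sense of \cite{DSe93}, and
related ones appear in \cite{BHS,DRS}. Summing defects in the triangle
inequality along lines is the method of \cite{Sc09}.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:charts} proves
Proposition \ref{prop:charts}. Sections \ref{sec:cubes} and \ref{sec:stop} are
independent of each other and prepare for Proposition \ref{prop:straight},
which is proved in Section \ref{sec:straight}. Theorem \ref{thm:main} follows
in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Lebesgue outer measure, in any dimension, is written $|\cdot|$. The constant in
$\lesssim$ depends only on $d$ and on any subscripts. The product
$X\times\RR^m$ has the maximum metric.

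We define $\HH^n$ and $\HH^n_\infty$ by sums $\sum(\operatorname{diam}A_i)^n$
over covers by arbitrary sets. In particular, $|A|\leq\HH^n_\infty(A)$ for
$A\subseteq\RR^n$. Covering by balls, as in \cite{DS}, increases both
quantities by a factor of at most $2^n$. Theorem \ref{thm:main} in our
convention therefore implies it in that one.

Cubes are closed and parallel to the axes. A cube $Q$ has center $c_Q$, and
$\Lambda Q$ is the concentric cube of side $\Lambda\ell(Q)$. The dyadic
subcubes of $Q_0$ form the family $\Delta$, and those of side $2^{-k}$ form
$\Delta_k$. When a family $\cS\subseteq\Delta$ with $Q_0\in\cS$ is given and
$R\in\Delta\setminus\{Q_0\}$, we write $R^*$ for the smallest cube of $\cS$
that strictly contains $R$.

\subsection{Mapping content}
Mapping content is subadditive, since from a union of covers we may keep only
the maximal cubes. If $f$ is $1$-Lipschitz, then
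\begin{equation}\label{eq:content}
\HH^{n,m}_\infty(f,A)\lesssim|A| .
\end{equation}
Indeed, $\HH^n_\infty(f(Q))\ell(Q)^m\lesssim|Q|$, and we may cover $A$ by the
maximal dyadic cubes in any relatively open subset of $Q_0$ containing it.

\subsection{Two classical theorems}
Kirszbraun's theorem \cite{Kir} says that a Lipschitz map from a subset of one
Euclidean space into another extends to the whole space with the same Lipschitz
constant. John's theorem \cite{John}, applied modulo the kernel, says that for
each seminorm $N$ on $\RR^d$ there is a linear map $A\colon\RR^d\to\RR^d$ with
$|Av|\leq N(v)\leq\sqrt d\,|Av|$ for all $v$.

\begin{lemma}\label{lem:perturb}
Let $\phi$ be an $L$-bi-Lipschitz homeomorphism of $\RR^d$, let
$E\subseteq\RR^d$, and suppose that $h\colon E\to\RR^d$ satisfies
$|h(p)-h(q)|\leq\frac12|\phi(p)-\phi(q)|$ for $p,q\in E$. Then $\phi+h$ extends
from $E$ to a $2L$-bi-Lipschitz homeomorphism of $\RR^d$.
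\end{lemma}
\begin{proof}
Extend $h\circ\phi^{-1}$ to a $\frac12$-Lipschitz map $\tilde h$ of $\RR^d$.
Then $\id+\tilde h$ is $2$-bi-Lipschitz, and it is onto by the contraction
principle. Take $(\id+\tilde h)\circ\phi$.
\end{proof}

\section{Supplements yield charts}\label{sec:charts}

In this section $m\geq1$, the map $f\colon Q_0\to X$ is $1$-Lipschitz, and
$\phi$ is an $L$-supplement for $f$ on a compact set $E$. For $A\subseteq E$
and $y\in\RR^m$, put $A_y=A\cap\phi_2^{-1}(y)$. Both $f$ and $\phi_1$ are
$L$-bi-Lipschitz on $E_y$. Hence $\phi_1\circ(f|_{E_y})^{-1}$ is an
$L^2$-bi-Lipschitz embedding of the compact set $Y(y)=f(E_y)$ into $\RR^n$. The
section of $\phi(A)$ at height $y$ is $\phi_1(A_y)$, so for Borel
$A\subseteq E$ we have
\begin{equation}\label{eq:slice}
|A|\leq L^d\int_{\RR^m}|\phi_1(A_y)|\,dy,
\qquad |\phi_1(A_y)|\leq L^{2n}\HH^n_\infty(f(A_y)).
\end{equation}

This gives a converse to \eqref{eq:content}; compare \cite[Lemma 11.1]{DS}.

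\begin{lemma}\label{lem:converse}
Every $A\subseteq E$ satisfies $|A|\lesssim_L\HH^{n,m}_\infty(f,A)$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:slice} to $E\cap Q$, where $Q\in\Delta$. Only $y\in\phi_2(Q)$
contribute, so $|E\cap Q|\lesssim_L\HH^n_\infty(f(Q))\ell(Q)^m$. Sum over a
cover of $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:charts}]
Let $W\subseteq\RR^m$ be a ball of radius $L\sqrt d$ containing $\phi_2(Q_0)$.
For $z\in X$, let $\theta(z)$ be the probability that $z\in Y(y)$ when $y$ is
uniformly distributed in $W$. The set $\{(z,y):z\in Y(y)\}=(f,\phi_2)(E)$ is
compact, and $\HH^n$ is finite on $f(Q_0)$, so Fubini's theorem applies. For
Borel $Z\subseteq f(Q_0)$, it follows from \eqref{eq:slice} that
$$|E\cap f^{-1}(Z)|\lesssim_L\int_W\HH^n(Y(y)\cap Z)\,dy
=|W|\int_Z\theta\,d\HH^n .$$
Choose $y_1,\dots,y_k\in W$ uniformly and independently. Put $Y_j=Y(y_j)$ and
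$Z=f(Q_0)\setminus\bigcup_jY_j$. The expected value of $\int_Z\theta\,d\HH^n$
is
$$\int_{f(Q_0)}\theta(1-\theta)^k\,d\HH^n\leq\frac1k ,$$
so some choice of $y_1,\dots,y_k$ has the required property.
\end{proof}

\section{Isolating cubes and prescribing linear maps}\label{sec:cubes}

The mapping $f$ plays no role in this section. Fix a family
$\cS\subseteq\Delta$ with $Q_0\in\cS$.

Let $\Lambda\geq3$. We call $E\subseteq Q_0$ \emph{$\Lambda$-isolating} if it
avoids the boundaries of all dyadic cubes and
$$E\cap\Lambda Q\subseteq Q\quad\text{for every $Q\in\cS$ that meets $E$.}$$
For distinct points $p,q$ of such a set, $Q(p,q)$ denotes the smallest cube of
$\cS$ containing both.

\begin{lemma}\label{lem:isolate}
Suppose that $\sum_{Q\in\cS}|Q|\leq K$, and let $\delta>0$. There are
$\Lambda$-isolating sets $E_1,\dots,E_M$ with
$|Q_0\setminus\bigcup_iE_i|<\delta$, where $M=M(d,K,\Lambda,\delta)$.
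\end{lemma}
\begin{proof}
Remove from $Q_0$ the null set of dyadic boundaries. For each $Q\in\cS$
independently, toss a fair coin, and delete $Q$ on heads and
$\Lambda Q\setminus Q$ on tails. What remains is $\Lambda$-isolating. Almost
every $p\in Q_0$ survives with probability $2^{-\nu(p)}$, where
$\nu=\sum_{Q\in\cS}\chi_{\Lambda Q}$ and $\int\nu\leq\Lambda^dK$. After $M$
independent repetitions, the expected measure left uncovered is
$$\int_{Q_0}(1-2^{-\nu})^M\leq\frac{\Lambda^dK}{t}+(1-2^{-t})^M$$
for every $t>0$, by Chebyshev's inequality. Choose $t$, and then $M$, to make
this less than $\delta$.
\end{proof}

For $0<\delta<1$, let $\cG_\delta$ be the set of $d\times d$ matrices with
positive determinant and all singular values in $[\delta,1]$.

\begin{lemma}\label{lem:prescribe}
Let $E$ be $\Lambda$-isolating with $\Lambda=120\sqrt d/\delta$, and let a
matrix $B_Q\in\cG_\delta$ be given for each $Q\in\cS$. Put
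$J=\lceil40/\delta\rceil$. There is a $2^J$-bi-Lipschitz homeomorphism $\phi$
of $\RR^d$ such that
$$|\phi(q)-\phi(p)-B_{Q(p,q)}(q-p)|\leq\frac{\delta}{10}|q-p|
\quad\text{for distinct }p,q\in E .$$
\end{lemma}
\begin{proof}
For any family $\mathbf A=(A_Q)_{Q\in\cS}$ of $d\times d$ matrices with
operator norms at most $a$, define on $E$
$$\Phi_{\mathbf A}(p)=A_{Q_0}p+
\sum_{Q\in\cS\setminus\{Q_0\},\ p\in Q}(A_Q-A_{Q^*})(p-c_Q).$$
The term indexed by $Q$ has length at most $a\sqrt d\,\ell(Q)$, and $p$ lies in
only one dyadic cube of each size, so the series converges. We claim that
\begin{equation}\label{eq:Phi}
|\Phi_{\mathbf A}(q)-\Phi_{\mathbf A}(p)-A_{Q(p,q)}(q-p)|
\leq\frac{a\delta}{10}|q-p| .
\end{equation}
The contributions of the cubes containing both points telescope to
$A_{Q(p,q)}(q-p)$. If $Q\in\cS$ contains just one of the points, then the other
is outside $\Lambda Q$, so $\ell(Q)\leq3|q-p|/\Lambda$. Summing two geometric
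series, we see that these cubes contribute at most $12a\sqrt d\,|q-p|/\Lambda$.
This is \eqref{eq:Phi}.

It remains to extend $\Phi_{\mathbf B}$, where $\mathbf B=(B_Q)$. Each
$B\in\cG_\delta$ has a singular value decomposition with both orthogonal
factors in $SO(d)$. Thus $B=\exp(U)\,\Sigma\,\exp(V)$, where $\Sigma$ is
diagonal with entries in $[\delta,1]$, and $U,V$ are skew-symmetric of norm at
most $\pi$. The path
$$B(t)=\exp(tU)\bigl((1-t)I+t\Sigma\bigr)\exp(tV),\qquad0\leq t\leq1,$$
joins $I$ to $B$ in $\cG_\delta$ with speed at most $2\pi+1<8$.

Let $\Phi^i$ be the map associated with the family $(B_Q(i/J))$, so that
$\Phi^0=\id$ and $\Phi^J=\Phi_{\mathbf B}$. By \eqref{eq:Phi} with $a=1$,
$$|\Phi^i(q)-\Phi^i(p)|\geq\tfrac{9}{10}\delta|q-p| .$$
Since $\Phi_{\mathbf A}$ is linear in $\mathbf A$, \eqref{eq:Phi} with
$a=\delta/5$ shows that $\Phi^{i+1}-\Phi^i$ is $\frac25\delta$-Lipschitz on
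$E$. By Lemma \ref{lem:perturb} and induction, $\Phi^i$ extends to a
$2^i$-bi-Lipschitz homeomorphism of $\RR^d$. Let $\phi$ be the extension of
$\Phi^J$.
\end{proof}

\section{A stopping time argument}\label{sec:stop}

Let $f\colon Q_0\to X$ be $1$-Lipschitz, and extend it to $\RR^d$ by composing
with the nearest point projection onto $Q_0$. We treat two cases together.
\begin{itemize}
\item In the \emph{metric case}, $\rho(p,q)=d_X(f(p),f(q))$, and a \emph{model}
is a seminorm $N$ on $\RR^d$ with $N(v)\leq|v|$.
\item In the \emph{Euclidean case}, $X=\RR^n$, $\rho(p,q)=f(q)-f(p)$, and a
\emph{model} is a linear map $N\colon\RR^d\to\RR^n$ with $|N(v)|\leq|v|$.
\end{itemize}
In both cases $|\rho(p,q)|=d_X(f(p),f(q))$. The aim of this section is the
following.

\begin{lemma}\label{lem:stop}
For each $\epsilon>0$ there are a family $\cS\subseteq\Delta$, with $Q_0\in\cS$
and $\sum_{Q\in\cS}|Q|\lesssim_\epsilon1$, and models $N_Q$ for $Q\in\cS$, such
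that
$$|\rho(p,q)-N_{R^*}(q-p)|\leq\epsilon\,\ell(R)
\quad\text{for all $R\in\Delta\setminus\cS$ and $p,q\in3R$.}$$
\end{lemma}

\subsection{Averages over chords}
Let $T$ be a cube and $v$ a unit vector. If $\xi\in v^\perp$ and the line
$t\mapsto\xi+tv$ meets $T$, let $a_\xi$ and $b_\xi$ be its points of entry and
exit. Integrating over these $\xi$, define
$$D_T(v)=\frac1{|T|}\int\rho(a_\xi,b_\xi)\,d\xi .$$
(If $d=1$, the integral has a single term.) Since
$\int|b_\xi-a_\xi|\,d\xi=|T|$, we have $|D_T(v)|\leq1$. Let $\|\cdot\|$ be the
$L^2$ norm for the uniform probability measure on the unit sphere, and define
the \emph{energy}
$$\cE(T)=|T|\,\|D_T\|^2\in[0,|T|].$$

Suppose that finitely many cubes $R$ tile $T$. On almost every line in
direction $v$, their chords subdivide the chord of $T$. In the metric case the
triangle inequality gives $\sum_R|R|D_R\geq|T|D_T\geq0$, and in the Euclidean
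case $\sum_R|R|D_R=|T|D_T$. Either way,
$\langle\sum_R|R|D_R,D_T\rangle\geq\cE(T)$. Expanding the squares, we obtain
\begin{equation}\label{eq:energy}
\sum_R|R|\,\|D_R-D_T\|^2\leq\sum_R\cE(R)-\cE(T).
\end{equation}
In particular, subdivision never decreases the total energy.

\subsection{Most cubes are flat}
Call a cube $T$ \emph{$\eta$-flat} if some model $N$ satisfies
$|\rho(p,q)-N(q-p)|\leq\eta\,\ell(T)$ for all $p,q\in T$. The next lemma is
known. The metric case is due to Azzam and Schul \cite{AS14}, and the Euclidean
case follows from \cite{Do85}. We derive both from \eqref{eq:energy}.

\begin{lemma}\label{lem:flat}
For each $\eta>0$,
$$\sum\{|R|:R\in\Delta,\ 3R\text{ is not $\eta$-flat}\}\lesssim_\eta1 .$$
\end{lemma}
\begin{proof}
Let $\Delta_j(T)$ be the subdivision of a cube $T$ into $2^{jd}$ equal cubes.

\emph{Step 1. There is $j\geq1$, depending only on $\eta$ and the dimensions,
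such that $T$ is $\eta$-flat whenever}
\begin{equation}\label{eq:gain}
\sum_{R\in\Delta_j(T)}\cE(R)-\cE(T)\leq|T|/j .
\end{equation}
Otherwise there is a counterexample $\rho_j$ for each $j$, which we rescale so
that $T=Q_0$. By the Arzel\`a--Ascoli theorem, a subsequence converges
uniformly on $Q_0\times Q_0$. In the metric case the limit $\rho$ is a
pseudometric with $\rho(p,q)\leq|p-q|$. In the Euclidean case it is
$f(q)-f(p)$ for some $1$-Lipschitz $f$. By \eqref{eq:energy} and
\eqref{eq:gain}, the averages of $\rho_j$ satisfy
$$\sum_{R\in\Delta_i}|R|\,\|D_R-D_{Q_0}\|^2\leq1/j\quad\text{for }i\leq j .$$
So for almost every $v$, the averages $D_R(v)$ of $\rho$ have a common value
$D(v)$ for all $R\in\Delta$. For such $v$ we claim that
\begin{equation}\label{eq:line}
\rho(p,p+tv)=tD(v)\quad\text{whenever $t\geq0$ and $p,\,p+tv\in Q_0$.}
\end{equation}

In the Euclidean case, $D_R(v)$ is the mean of $\partial_vf$ over $R$. Hence
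$\partial_vf=D(v)$ almost everywhere, and \eqref{eq:line} follows.

In the metric case, the Lipschitz function $h=\rho(p,\cdot)$ satisfies
$h(b)-h(a)\leq\rho(a,b)$. The mean of $\partial_vh$ over each $R\in\Delta$ is
therefore at most $D_R(v)=D(v)$. Hence $\partial_vh\leq D(v)$ almost
everywhere, which gives ``$\leq$'' in \eqref{eq:line}. Since $D_{Q_0}(v)=D(v)$,
equality holds for almost every full chord of $Q_0$ in direction $v$. By the
triangle inequality it holds for all subsegments of these chords, and
\eqref{eq:line} follows by continuity.

Let $c=c_{Q_0}$, and put $N(w)=2|w|\,\rho\bigl(c,c+\frac{w}{2|w|}\bigr)$ and
$N(0)=0$. This function is continuous and positively homogeneous. Since
\eqref{eq:line} holds for a dense set of directions, $\rho(p,q)=N(q-p)$ on
$Q_0\times Q_0$. From $\rho$, the function $N$ inherits symmetry and
subadditivity in the metric case, and additivity in the Euclidean case. So $N$
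is a model, and $Q_0$ is $\eta$-flat for some $\rho_j$. This is a
contradiction.

\emph{Step 2. Summation.} We use the fact that triples of dyadic cubes
subdivide into triples of dyadic cubes, as in the three lattice theorem of
\cite{LN}. Let $\cT_k$ consist of the cubes $2^{-k}(a+[0,3]^d)$, with
$a\in\mathbb Z^d$, that lie in $3Q_0$. It contains $3R$ for every
$R\in\Delta_k$, and
$$e_k:=\sum_{T\in\cT_k}\cE(T)\leq3^d|3Q_0|=9^d .$$
If $T\in\cT_k$ has index $a$, then $\Delta_j(T)$ consists of the cubes of
$\cT_{k+j}$ with indices $2^ja+3b$, where $b\in\{0,\dots,2^j-1\}^d$. Since $3$
is invertible modulo $2^j$, such an index determines $b$ and then $a$. The
families $\Delta_j(T)$, $T\in\cT_k$, are therefore disjoint. The left side of
\eqref{eq:gain} is never negative, so Step 1 gives
$$\sum\{|T|:T\in\cT_k\text{ is not $\eta$-flat}\}\leq j\,(e_{k+j}-e_k).$$
The sum over $k\geq0$ telescopes and is at most $9^dj^2$.
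\end{proof}

\subsection{The stopping cubes}
\begin{proof}[Proof of Lemma \ref{lem:stop}]
Let $\eta>0$ be small. Define $\cS_1\subseteq\Delta$ from large cubes to small
ones. It contains $Q_0$, and it contains $R\neq Q_0$ exactly when
$\|D_R-D_Q\|>\eta$, where $Q$ is the smallest cube of $\cS_1$ strictly
containing $R$.

Fix $k\geq1$. Tile each $Q\in\cS_1$ with $\ell(Q)>2^{-k}$ by the maximal cubes
of $\cS_1\cup\Delta_k$ strictly inside it, and add the resulting inequalities
\eqref{eq:energy}. The right sides telescope to
$\sum_{R\in\Delta_k}\cE(R)-\cE(Q_0)\leq1$. Each $R\in\cS_1\setminus\{Q_0\}$
with $\ell(R)>2^{-k}$ contributes at least $\eta^2|R|$ on the left. Letting
$k\to\infty$ gives $\sum_{R\in\cS_1}|R|\leq1+\eta^{-2}$. By Lemma
\ref{lem:flat}, the family
$$\cS=\cS_1\cup\{R\in\Delta:3R\text{ is not $\eta$-flat}\}$$
satisfies $\sum_{Q\in\cS}|Q|\lesssim_\eta1$.

For $R\in\Delta\setminus\cS$, choose a model $N^R$ showing that $3R$ is
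$\eta$-flat. Integrating over the chords of $R$ gives
$|D_R(v)-N^R(v)|\lesssim\eta$ for all unit $v$. Suppose that
$R,P\in\Delta\setminus\cS$ and $R^*=P^*$. Then $R$ and $P$ have the same
smallest ancestor in $\cS_1$, so $\|D_R-D_P\|\leq2\eta$ and
$\|N^R-N^P\|\lesssim\eta$. Let $s$ be the maximum of $|N^R-N^P|$ on the unit
sphere. Models are $1$-Lipschitz, so $|N^R-N^P|\geq s/2$ on a cap of radius
$s/4$. Hence $s^{d+1}\lesssim\eta^2$.

For $Q\in\cS$, set $N_Q=N^P$ for any one $P\in\Delta\setminus\cS$ with $P^*=Q$,
and set $N_Q=0$ if there is none. Then for $R\in\Delta\setminus\cS$ and
$p,q\in3R$,
$$|\rho(p,q)-N_{R^*}(q-p)|\lesssim(\eta+\eta^{2/(d+1)})\,\ell(R).$$
It remains to choose $\eta$ small in terms of $\epsilon$ and $d$.
\end{proof}

\section{Constructing the supplements}\label{sec:straight}

In this section we prove Proposition \ref{prop:straight}. We work in the
Euclidean case if $X=\RR^n$ and $m\geq1$, and in the metric case otherwise. Fix
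$\delta\in(0,1)$, to be chosen in terms of $\alpha$ and $d$. Call a model $N$
\emph{compressed} if $|N(v)|\leq\sqrt d\,\delta|v|$ on some subspace of
dimension $m+1$.

\begin{lemma}\label{lem:matrix}
If a model $N$ is not compressed, there is $B=(B_1,B_2)\in\cG_\delta$ with
$|B_1v|\leq|N(v)|$ for all $v$. In the Euclidean case we can take $B_1=N$.
\end{lemma}
\begin{proof}
Choose a linear map $A$ with $|Av|\leq|N(v)|\leq\sqrt d\,|Av|$, using John's
theorem in the metric case and $A=N$ in the Euclidean case. In a suitable
orthonormal basis $v_1,\dots,v_d$,
$$|Av|^2=\sum_i\sigma_i^2(v\cdot v_i)^2,
\qquad1\geq\sigma_1\geq\dots\geq\sigma_d\geq0 .$$
We have $\sigma_n>\delta$, since otherwise the span of $v_n,\dots,v_d$ would
show that $N$ is compressed. Put $B_2v=(v\cdot v_i)_{i>n}$. In the metric case
put $B_1v=(\sigma_i\,v\cdot v_i)_{i\leq n}$. In the Euclidean case, where
$\sigma_i=0$ for $i>n$, put $B_1=N$. Then $|B_1v|\leq|Av|$, and the singular
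values of $B$ are $\sigma_1,\dots,\sigma_n$ together with $m$ ones. Replacing
$v_d$ by $-v_d$ changes the sign of the last row of $B$ and nothing else; in
the Euclidean case this uses $m\geq1$. So we can arrange that $\det B>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:straight}]
Take $\cS$ and the models $N_Q$ from Lemma \ref{lem:stop}, with
$\epsilon=\delta/20$.

\emph{Compressed cubes.} Let $G$ be the union of all $R\in\Delta\setminus\cS$
for which $N_{R^*}$ is compressed. Fix such an $R$, and let $V$ be the
corresponding subspace. Since $\dim V^\perp=n-1$, we can split $R$ into
$\lesssim\delta^{1-n}$ parts whose projections to $V^\perp$ have diameter at
most $\delta\ell(R)$. If $p,q$ lie in the same part, decomposing $q-p$ along
$V$ and $V^\perp$ gives
$$|\rho(p,q)|\leq|N_{R^*}(q-p)|+\epsilon\,\ell(R)\leq(d+2)\,\delta\,\ell(R).$$
Thus $\HH^n_\infty(f(R))\ell(R)^m\lesssim\delta|R|$. Summing over the maximal
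such $R$ gives $\HH^{n,m}_\infty(f,G)\lesssim\delta$.

\emph{The sets.} Apply Lemma \ref{lem:isolate} with
$\Lambda=120\sqrt d/\delta$, and remove $G$ from each of the resulting sets. We
obtain $\Lambda$-isolating sets $E_1,\dots,E_M$, disjoint from $G$, with
$M\lesssim_\delta1$. By \eqref{eq:content},
$$\HH^{n,m}_\infty\Bigl(f,Q_0\setminus\bigcup_iE_i\Bigr)\lesssim\delta .$$
We fix $\delta$ so small that this content is less than $\alpha$.

\emph{The maps.} Let $E$ be one of these sets. For $Q\in\cS$, let $B_Q=I$ if
$N_Q$ is compressed, and otherwise let $B_Q$ be the matrix that Lemma
\ref{lem:matrix} gives for $N_Q$. Let $\phi$ be the $2^J$-bi-Lipschitz
homeomorphism from Lemma \ref{lem:prescribe}.

Take distinct $p,q\in E$, and put $w=q-p$. Let $R\in\Delta$ be the smallest
cube with $p\in R$ and $q\in3R$. If $R'$ is the child of $R$ containing $p$,
then $q\notin3R'$ and $R\subseteq3R'$. Hence $q\notin R$ and
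$|w|\geq\ell(R)/2$. Since $E$ is isolating and $q\in3R\setminus R$, we have
$R\notin\cS$. Since $q\in3R\subseteq3R^*$, isolation also gives $q\in R^*$.
Every dyadic cube containing $p$ and $q$ strictly contains $R$, so
$R^*=Q(p,q)$. Finally, $N=N_{R^*}$ is not compressed, because $p\notin G$. With
$B=B_{R^*}$, Lemmas \ref{lem:stop} and \ref{lem:prescribe} now give
\begin{equation}\label{eq:two}
|\rho(p,q)-N(w)|\leq\frac{\delta}{10}|w|,\qquad
|\phi(q)-\phi(p)-Bw|\leq\frac{\delta}{10}|w| .
\end{equation}
Consequently,
$$|\rho(p,q)|+|\phi_2(q)-\phi_2(p)|\geq|B_1w|+|B_2w|-\frac\delta5|w|
\geq\frac{4\delta}5|w| .$$
So $\phi$ is a supplement for $f$ on $E$, with constant depending only on
$\delta$.

In the Euclidean case $B_1=N$. By \eqref{eq:two}, the map $h=(f-\phi_1,0)$ then
satisfies
$$|h(q)-h(p)|\leq\frac\delta5|w|\leq\frac12|\phi(q)-\phi(p)| .$$
By Lemma \ref{lem:perturb}, $\phi+h=(f,\phi_2)$ extends from $E$ to a
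$2^{J+1}$-bi-Lipschitz homeomorphism of $\RR^d$. Its first component is $f$ on
$E$, so it is a $2^{J+1}$-supplement there, and we use it in place of $\phi$.

By continuity, these conclusions persist when $E$ is replaced by its closure.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:straight} with $\alpha=\gamma/2$ gives compact sets
$K_1,\dots,K_{M_1}$, on each of which $f$ has an $L$-supplement, such that
$$\HH^{n,m}_\infty\Bigl(f,Q_0\setminus\bigcup_iK_i\Bigr)<\gamma/2 .$$
If $m=0$, then \eqref{eq:supp} says that $f$ is $L$-bi-Lipschitz on each $K_i$,
and we are done with $g=\id$. Assume that $m\geq1$.

Let $k$ be a large integer. For each $i$, Proposition \ref{prop:charts} gives
compact sets $Y_{i1},\dots,Y_{ik}\subseteq X$ such that the compact sets
$K_{ij}=K_i\cap f^{-1}(Y_{ij})$ satisfy
\begin{equation}\label{eq:loss1}
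\Bigl|K_i\setminus\bigcup_jK_{ij}\Bigr|\lesssim_Lk^{-1}.
\end{equation}

Fix $i$ and $j$. Rescaling the embedding of $Y_{ij}$, we get a map
$\psi\colon Y_{ij}\to\RR^n$ that is $1$-Lipschitz and $L^4$-bi-Lipschitz. By
Kirszbraun's theorem, $\psi\circ f$ extends from $K_{ij}$ to a $1$-Lipschitz
map $u\colon Q_0\to\RR^n$. Apply the Euclidean part of Proposition
\ref{prop:straight} to $u$ with $\alpha=k^{-2}$, and intersect the resulting
sets with $K_{ij}$. This gives sets $E_{ijl}\subseteq K_{ij}$, for
$1\leq l\leq M_2$, where $M_2$ depends only on $n$, $m$ and $k$.

For each $E=E_{ijl}$ there is a bi-Lipschitz homeomorphism $g$ of $\RR^d$, with
constant depending only on $n$, $m$ and $k$, such that $g_1=u=\psi\circ f$ on
$E$. In other words,
$$f\circ g^{-1}(x,y)=\psi^{-1}(x)\quad\text{for all }(x,y)\in g(E).$$
Since $\psi^{-1}$ is $L^4$-bi-Lipschitz, all three conditions of Definition
\ref{def:HS} hold, with $C_{Lip}$ depending only on $n$, $m$, $L$ and $k$.

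It remains to estimate what was discarded. The $L$-supplement for $f$ on $K_i$
is an $L^5$-supplement for $u$ on $K_{ij}$. Lemma \ref{lem:converse}, applied
to $u$, gives
\begin{equation}\label{eq:loss2}
\Bigl|K_{ij}\setminus\bigcup_lE_{ijl}\Bigr|\lesssim_L
\HH^{n,m}_\infty\Bigl(u,K_{ij}\setminus\bigcup_lE_{ijl}\Bigr)<k^{-2}.
\end{equation}
Adding \eqref{eq:loss1} over $i$ and \eqref{eq:loss2} over $i,j$, and using
\eqref{eq:content}, we find that
$$\HH^{n,m}_\infty\Bigl(f,Q_0\setminus\bigcup_{i,j,l}E_{ijl}\Bigr)
<\frac\gamma2+C(d,L)\frac{M_1}{k}.$$
Choose $k$ to make the last term at most $\gamma/2$. Since $M_1$ and $L$ depend
only on $n$, $m$ and $\gamma$, so do $k$, $C_{Lip}$, and the number $M_1kM_2$
of sets.
\end{proof}

\begin{remark}
The hypothesis $m\geq1$ in the Euclidean part of Proposition
\ref{prop:straight} let us choose orientations, and it cannot be dropped. Let
$f\colon[0,1]\to\RR$ have slope $-1$ on the first quarter of each interval
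$[i/k,(i+1)/k]$ and slope $1$ elsewhere. The union $A$ of these quarters has
measure $1/4$, the map $f|_A$ is $5$-bi-Lipschitz, and
$|f(t)-f(0)-t/2|\leq1/k$. A set on which $f$ is increasing meets $A$ in
finitely many points. A set on which $f$ is decreasing has diameter at most
$4/k$. So covering half of $A$ requires at least $k/32$ sets on which $f$
agrees with a homeomorphism of $\RR$.

The same example shows that the extension theorem, as quoted in
\cite[Theorem 2.4 and Corollary 2.5]{DS}, needs a proviso about orientation, at
least when domain and target are both $\RR$. Our proof of Theorem
\ref{thm:main} does not depend on that statement.
\end{remark}

\end{document}
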